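\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smooth actions of Baumslag--Solitar groups]{Every Baumslag--Solitar group acts faithfully and smoothly on every four-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Baumslag--Solitar group $\BS(m,n)$ acts faithfully, by compactly supported $C^\infty$ diffeomorphisms, on every manifold of dimension at least four. In particular, the non-Hopfian group $\BS(2,3)$ is a group of diffeomorphisms of a closed manifold.

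The construction applies to the fundamental group of any finite graph of finitely generated free abelian groups. On every manifold of large enough dimension, such a group has:
\begin{itemize}
\item a faithful $C^r$ action for each finite $r$;
\item a faithful $C^\infty$ action, if the edge groups are cyclic or the graph has at most one cycle.
\end{itemize}
In our actions of $\BS(m,n)$, the distorted generator lies in a flow. We show that a faithful real-analytic action on a closed manifold can have this property only when the group is residually finite.
\end{abstract}

\maketitle

\section*{Introduction}

This paper settles the existence problem for faithful smooth actions on compact manifolds of the Baumslag--Solitar groups
$$\BS(m,n)=\langle a,b \mid ab^ma^{-1}=b^n\rangle,\qquad m,n\in\Z\setminus\{0\}.$$
Farb and Franks \cite{FF} showed in 2001 that a group such as $\BS(2,3)$ acts faithfully on the line by analytic diffeomorphisms and on the circle by homeomorphisms, but that it does not embed in $\Diff^2_+(S^1)$. This leaves the question of whether it acts faithfully and smoothly on any compact manifold at all. To our knowledge, no faithful $C^2$ action on a compact manifold was known, in any dimension, for any Baumslag--Solitar group that is not residually finite. We show that:
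\begin{itemize}
\item every $\BS(m,n)$ has a faithful $C^\infty$ action on every manifold of dimension at least four, in which $b$ is the time-one map of a $C^\infty$ flow;
\item on a closed manifold, no action of this kind is possible in the real-analytic category unless $\BS(m,n)$ is residually finite.
\end{itemize}

The relation is easy to satisfy. One takes a flow $\Phi$ and a diffeomorphism $f$ with $f\Phi^uf^{-1}=\Phi^{nu/m}$, and sets $b=\Phi^1$ and $a=f$. The group so obtained is metabelian. To make the action faithful, we compose $f$ with a diffeomorphism that commutes with $\Phi^m$ but not with $\Phi^1$. Such diffeomorphisms exist on an open set of invariant tori along which the flow has a suitable rational frequency.

The difficulty is that the images of this set under the powers of $f$ carry arbitrarily high frequencies, and all of them must fit into one compact manifold. We achieve this by letting the flow run along the stable direction of a hyperbolic automorphism of the $2$--torus. A fast flow in this direction is conjugate to a slow one, and in $\R^4$ the conjugacy is realized by an ambient diffeomorphism.

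The same method gives faithful actions of all finite graphs of finitely generated free abelian groups.

\section{Statement of results}

\subsection{Notation and basic definitions}

For $r\in\{1,2,\ldots,\infty\}$, we write $\Diff^r_c(M)$ for the group of compactly supported $C^r$ diffeomorphisms of a manifold $M$. A chart embeds $\Diff^r_c(\R^d)$ in $\Diff^r_c(M)$ whenever $\dim M=d$, so all of our actions will be constructed on $\R^d$. For finite $r$, the $C^r$ norm of a function or vector field on Euclidean space is $\|\cdot\|_r$. The time-one map of a vector field $Y$ is $\exp Y$.

All of the groups that we consider embed in groups of the following kind.

\begin{definition}
Let $k\geq1$, let $L_1,\ldots,L_q\in\GL(k,\Q)$, and let $C_1,\ldots,C_q$ be finitely generated subgroups of $\Q^k$. The group
$$G=\langle\, \Q^k,\ t_1,\ldots,t_q \mid t_i\,u\,t_i^{-1}=L_iu \ \text{ for } u\in C_i,\ 1\leq i\leq q\,\rangle$$
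is a \emph{rational HNN extension of rank $k$}, with \emph{matrices} $L_1,\ldots,L_q$.
\end{definition}

A word
\begin{equation}\label{e=word}
u_J\,t_{i_J}^{\eps_J}\,u_{J-1}\cdots u_1\,t_{i_1}^{\eps_1}\,u_0,\qquad u_\nu\in\Q^k,\quad \eps_\nu=\pm1,
\end{equation}
is \emph{reduced} if it has no subword $t_iut_i^{-1}$ with $u\in C_i$, and no subword $t_i^{-1}ut_i$ with $u\in L_iC_i$. Every element of $G$ is represented by a reduced word. Britton's lemma \cite[Chapter IV]{LS} says that the base group of an HNN extension embeds in it, and that a reduced word with $J\geq1$ represents a nontrivial element.

\subsection{Actions of Baumslag--Solitar groups}

Our main result is the following.

\begin{theorem}\label{t=main}
Let $m,n$ be nonzero integers, and let $M$ be a manifold of dimension at least $4$. There is a faithful representation
$$\rho\colon \BS(m,n)\to\Diff^\infty_c(M)$$
such that $\rho(b)$ is the time-one map of a $C^\infty$ flow.
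\end{theorem}

By a theorem of Meskin \cite{Me}, the group $\BS(m,n)$ is residually finite exactly when $|m|=1$, $|n|=1$ or $|m|=|n|$. In all other cases it is not linear, and $\BS(2,3)$ is not even Hopfian \cite{BS}.

The closest earlier results are one-dimensional. Let $n>m>1$. Farb and Franks \cite[Theorems 1.5 and 1.6]{FF} embed $\BS(m,n)$ in $\Diff^\omega_+(\R)$. They also prove that it does not embed in $\Diff^2_+([0,1])$, nor in $\Diff^2_+(S^1)$ if $m$ does not divide $n$. G\'omez and Rivas \cite{GR} have recently determined which Baumslag--Solitar groups embed in $\Diff^1_+([0,1])$. For actions of the solvable groups $\BS(1,n)$ on surfaces, see Guelman and Liousse \cite{GL}. Failure of residual finiteness is not in itself an obstacle to smoothness, since Thompson's simple group $T$ acts faithfully and smoothly on the circle \cite{GS}.

Theorem~\ref{t=main} has no real-analytic counterpart, in any dimension.

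\begin{theorem}\label{t=analytic}
Let $M$ be a closed, connected, real-analytic manifold, and let $\rho\colon\BS(m,n)\to\Diff^\omega(M)$ be a representation. Suppose that $\rho(b^l)$ is the time-one map of an analytic vector field, for some $l\geq1$. Then there is an $N\geq1$ such that the normal closure of $b^N$ has abelian image. If $\BS(m,n)$ is not residually finite, then $\rho$ is not faithful.
\end{theorem}

We do not know whether the hypothesis on $\rho(b^l)$ can be removed. We also make no claim about smooth actions in dimensions two and three.

\subsection{Actions of graphs of abelian groups}

The group $\BS(m,n)$ is the fundamental group of a graph of groups with one vertex and one edge, both carrying $\Z$. The construction works for all graphs and all ranks.

\begin{theorem}\label{t=graphs}
Let $\Gamma$ be the fundamental group of a finite connected graph of groups whose vertex groups are free abelian of rank at most $k$, where $k\geq1$. Let $\ell$ be the first Betti number of the graph.
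\begin{enumerate}
\item Suppose that $\ell\leq1$, or that all edge groups are cyclic. Then $\Gamma$ embeds in $\Diff^\infty_c(M)$ whenever $\dim M\geq\max\{4k,\,2k+\ell\}$.
\item In all cases, $\Gamma$ embeds in $\Diff^r_c(M)$ for every finite $r$, whenever $\dim M\geq4k$.
\end{enumerate}
\end{theorem}

In (2) the embedding depends on $r$, and we do not know whether $r=\infty$ is always possible.

Recall that a \emph{generalized Baumslag--Solitar group} is the fundamental group of a finite graph of infinite cyclic groups. A \emph{tubular group} is the fundamental group of a finite graph of groups with vertex groups $\Z^2$ and edge groups $\Z$. Theorem~\ref{t=graphs}(1) contains the following statements.

\begin{cor}\label{c=examples}
Every generalized Baumslag--Solitar group and every tubular group has a faithful $C^\infty$ action on a sphere. Every HNN extension of $\Z^k$ has a faithful $C^\infty$ action on every manifold of dimension at least $4k$.
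\end{cor}

For example, take $k=2$ and $\ell\leq2$. Every $8$--manifold then carries faithful smooth actions of Wise's non-Hopfian CAT(0) group \cite{Wi}, of the non-biautomatic CAT(0) HNN extensions of $\Z^2$ found by Leary and Minasyan \cite{LM}, and of the groups of Brady and Bridson \cite{BB}.

Both existence theorems come from the next one.

\begin{theorem}\label{t=hnn}
Let $G$ be a rational HNN extension of rank $k$.
\begin{enumerate}
\item Suppose that the matrices of $G$ lie in an abelian subgroup of $\GL(k,\Q)$ generated by $\ell$ elements. Then $G$ embeds in $\Diff^\infty_c(\R^d)$ for every $d\geq\max\{4k,\,2k+\ell\}$, and the action of $\Q^k$ extends to a $C^\infty$ action of $\R^k$.
\item In all cases, $G$ embeds in $\Diff^r_c(\R^d)$ for every finite $r$ and every $d\geq4k$.
\end{enumerate}
\end{theorem}

For Theorem~\ref{t=main} in dimension four, it is enough to read Sections~\ref{s=twists}--\ref{s=bend} with $k=q=1$, $e=2$ and $H=\Z^2$.

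\section{Introduction to twists and arrays}\label{s=twists}

Fix integers $k\geq1$ and $e\geq2k$. Put $d=2k+e$ and $T=\R^{2k}/\Z^{2k}$. The map
$$(x,y)\mapsto(z_1,\ldots,z_{2k},\,y_{2k+1},\ldots,y_e),\qquad z_j=\exp(y_j+2\pi\sqrt{-1}\,x_j),$$
identifies $T\times\R^e$ with the open subset of $\R^d=\C^{2k}\times\R^{e-2k}$ on which no $z_j$ vanishes. We extend compactly supported diffeomorphisms of $T\times\R^e$ to $\R^d$ by the identity.

We use the disc theorem in the following form (see \cite[Chapter 8, Section 3]{Hi}). \emph{If $e\geq2$ and $K\subset\R^e$ is a finite disjoint union of smoothly embedded closed $e$--balls, then every orientation-preserving smooth embedding $K\to\R^e$ extends to an element of $\Diff^\infty_c(\R^e)$.} Finitely many disjoint compact convex sets can be enclosed in disjoint smooth balls. They can therefore be moved into any prescribed nonempty open sets by a single element of $\Diff^\infty_c(\R^e)$.

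\subsection{Twisting the tori}

A compactly supported diffeomorphism of $T\times\R^e$ acts trivially on the homology of $T$. In $\R^d$ there is more freedom. Let $\Lambda<\SL(2k,\Z)$ be generated by the elementary maps $x_i\mapsto x_i+2x_j$, for $i\neq j$.

\begin{lemma}\label{l=twist}
Let $K_1,\ldots,K_l\subset\R^e$ be disjoint compact convex sets, and let $A_1,\ldots,A_l\in\Lambda$. There exists $\Theta\in\Diff^\infty_c(\R^d)$ such that
$$\Theta(x,y)=(A_\nu x,\,y)\qquad\text{for } x\in T,\ y\in K_\nu,\ 1\leq\nu\leq l.$$
\end{lemma}

The fact that these automorphisms of an unknotted torus extend to the ambient space is due to Montesinos \cite{Mo} in dimension four. Ding, Liu, Wang and Yao \cite{DLWY} treat higher dimensions and apply such extensions to attractors. We include a proof of the version that we need.

\begin{proof}
The tuples $(A_1,\ldots,A_l)$ for which $\Theta$ exists form a subgroup of $\Lambda^l$. After renumbering, we may thus assume that $A_1$ is the map $x_1\mapsto x_1+2x_2$, and that $A_2=\cdots=A_l=I$.

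On the open subset of $\R^d$ where $z_2,\ldots,z_{2k}$ are nonzero, use the coordinates $(x_2,\ldots,x_{2k})\in(\R/\Z)^{2k-1}$ and
$$w=(z_1,y_2,\ldots,y_e)\in\C\times\R^{e-1}=\R^{e+1}.$$
Let $R(x_2)\in\SO(e+1)$ multiply $z_1$ by $\exp(4\pi\sqrt{-1}\,x_2)$ and fix the other coordinates of $w$. Since $e+1\geq3$, we have $\pi_1\SO(e+1)=\Z/2\Z$, and so the loop $R$ is null-homotopic. Choose a smooth family of loops $R_\tau$ in $\SO(e+1)$, with $R_\tau=R$ for $\tau\leq1$ and $R_\tau\equiv I$ for $\tau\geq2$. Set
$$\Theta_0(x_2,\ldots,x_{2k},w)=(x_2,\ldots,x_{2k},\,R_{|w|}(x_2)\,w).$$
This map is smooth and preserves $|w|$. Replacing $R_{|w|}$ by its inverse gives a smooth inverse map. As $\Theta_0$ has compact support, it extends to $\R^d$.

On $T\times\R^e$ the function $|w|$ depends only on $y$. The conditions $|w|<1$ and $|w|>2$ define nonempty open sets $O_1,O_2\subset\R^e$. We have $\Theta_0=A_1\times\id$ on $T\times O_1$, and $\Theta_0=\id$ on $T\times O_2$. Choose $h\in\Diff^\infty_c(\R^e)$ sending $K_1$ into $O_1$ and the other $K_\nu$ into $O_2$. Then $\Theta=(\id\times h)^{-1}\,\Theta_0\,(\id\times h)$ is the required map.
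\end{proof}

\begin{example}
Write $x=(x',x'')$, with $x',x''\in\R^k/\Z^k$. In $k\times k$ blocks, the matrix
$$A_0=\begin{pmatrix}I&0\\2I&I\end{pmatrix}\begin{pmatrix}I&2I\\0&I\end{pmatrix}=\begin{pmatrix}I&2I\\2I&5I\end{pmatrix}$$
belongs to $\Lambda$. Its stable subspace is the image of the linear map
$$E\colon\R^k\to\R^{2k},\qquad Eu=(u,\,(1-\sqrt2)\,u),$$
and $A_0E=(3-2\sqrt2)E$. Taking powers of $A_0$, we find $A\in\Lambda$ with
\begin{equation}\label{e=stable}
AE=\mu E,
\end{equation}
where $\mu>0$ is as small as we wish. The map $E$ is fixed from now on.
\end{example}

\subsection{Arrays in the base}

Let $H$ be a group with a finite generating set $S$, and let $|p|$ be the word length of $p\in H$.

\begin{definition}
An \emph{array over $H$} consists of a nonempty open set $D\subset\R^e$ and smooth embeddings $\iota_p\colon D\to\R^e$, for $p\in H$. The images $D_p=\iota_p(D)$ must be pairwise disjoint and have bounded union, and for each $s\in S$ we require that:
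\begin{enumerate}
\item there is an $h_s\in\Diff^\infty_c(\R^e)$ with $h_s\circ\iota_p=\iota_{sp}$ for all $p\in H$;
\item there are finitely many disjoint compact convex sets such that each $D_p$ lies in one of them, and $|sp|-|p|$ depends only on which one.
\end{enumerate}
\end{definition}

Given an array and a function $\beta\in C^\infty_c(D)$, we let $\beta_p\in C^\infty_c(\R^e)$ be $\beta\circ\iota_p^{-1}$ on $D_p$ and zero elsewhere.

\begin{lemma}\label{l=abelian}
There is an array over $\Z^e$, with its standard basis, that has the following property. For every $\beta\in C^\infty_c(D)$ and every finite $r$, there is a constant $K$ with $\|\beta_p\|_r\leq K(1+|p|)^{2r}$ for all $p$.
\end{lemma}

\begin{proof}
Let $D=(\frac14,\frac34)^e$, and put
$$\iota_p(y)=(\arctan(p_1+y_1),\ldots,\arctan(p_e+y_e)).$$
The images are disjoint subsets of $Q=[-2,2]^e$. Let $\zeta\in C^\infty_c(\R^e)$ equal $1$ on $Q$, and let $s$ be the $i$th basis vector. In the coordinates $\xi_i=\tan y_i$ on $(-\frac\pi2,\frac\pi2)^e$, the vector field $\zeta(y)\cos^2(y_i)\,\partial/\partial y_i$ is $\partial/\partial\xi_i$. Its time-one map satisfies (1).

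If $p_i\geq0$, then $|s+p|-|p|=1$ and $D_p\subset Q\cap\{y_i\geq\frac15\}$. If $p_i<0$, then $|s+p|-|p|=-1$ and $D_p\subset Q\cap\{y_i\leq-\frac15\}$. This gives (2).

Finally, on $D_p$ we have $\beta_p=\beta(\xi-p)$ and $|\xi_i|\leq1+|p|$. The estimate follows, because $\partial/\partial y_i=(1+\xi_i^2)\,\partial/\partial\xi_i$.
\end{proof}

\begin{lemma}\label{l=free}
Let $H$ be free with finite basis $S$. There is an array over $H$ that has the following property. For every finite $r$, there is a constant $K$ with $\|\beta_p\|_r\leq K^{|p|}\|\beta\|_r$ for all $p$ and all $\beta\in C^\infty_c(D)$.
\end{lemma}

\begin{proof}
We use a Schottky group. Choose disjoint closed round balls $\overline D$ and $B_s$, for $s\in S^{\pm1}$, in $\R^e$. Choose orientation-preserving M\"obius maps $\gamma_s$ of $\R^e\cup\{\infty\}$, with $\gamma_{s^{-1}}=\gamma_s^{-1}$, such that $\gamma_s$ sends the complement of $B_{s^{-1}}$ onto the interior of $B_s$. They define a homomorphism $p\mapsto\gamma_p$. Let $\iota_p$ be the restriction of $\gamma_p$ to the open ball $D$. If the reduced word $p$ begins with $s$, then $D_p\subset B_s$. It follows that the sets $D_p$ are pairwise disjoint.

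The sets
$$\overline D,\qquad \gamma_s(\overline D),\qquad \gamma_s(B_{s'})\qquad(s,s'\in S^{\pm1},\ s'\neq s^{-1})$$
are finitely many disjoint closed round balls in $\R^e$. Each $D_p$ lies in one of them. That ball determines whether $p$ is trivial and, if it is not, the first letter of $p$. This gives (2).

None of these balls contains a point $\gamma_s^{-1}(\infty)$. Hence $\gamma_s$ embeds their union in $\R^e$, and the disc theorem extends this embedding to a map $h_s$ satisfying (1).

The function $\beta_p$ is obtained from $\beta$ by composing with $|p|$ of the maps $h_s^{\pm1}$. Composition with each of these is a bounded linear operator for the norm $\|\cdot\|_r$, and this gives the estimate.
\end{proof}

\section{The relation $f\Phi^uf^{-1}=\Phi^{Lu}$: the main construction}\label{s=flow}

In this section we build an action of $\R^k$ that is conjugate to prescribed linear reparametrizations of itself, and that is a constant linear action on many open families of tori.

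For $\BS(1,n)$ acting on the circle, the passage from the group relation to a rescaled flow is used by Burslem and Wilkinson \cite{BW}. Shifting infinitely many disjointly supported maps that converge to the identity is also a familiar device; see for instance \cite{CF}. Here the convergence is produced by the twists of Lemma~\ref{l=twist}.

\medskip
\noindent{\bf Standing assumptions.}\ We keep the notation $k,e,d,T,E$ of Section~\ref{s=twists}. We are given a homomorphism $\chi\colon H\to\GL(k,\Q)$ and a regularity $r$, and one of the following holds:
\begin{itemize}
\item[(A)] $H=\Z^e$ and $r=\infty$;
\item[(B)] $H$ is a finitely generated free group and $1\leq r<\infty$.
\end{itemize}
We write $H$ multiplicatively in both cases.

\begin{prop}\label{p=flow}
Assume that {\rm(A)} or {\rm(B)} holds. Then there exist
\begin{itemize}
\item a compactly supported $C^r$ action $u\mapsto\Phi^u$ of $\R^k$ on $\R^d$,
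\item diffeomorphisms $f_\lambda\in\Diff^\infty_c(\R^d)$, for $\lambda\in H$,
\item an open set $D\subset\R^e$ and smooth embeddings $\Psi_p\colon T\times D\to\R^d$, for $p\in H$, whose images are disjoint and have bounded union,
\item disjoint open balls $P_j\subset D$ and positive integers $N_j$ divisible by $j!$, for $j\geq1$,
\end{itemize}
such that, for all $\lambda,p\in H$ and $u\in\R^k$:
\begin{enumerate}
\item $f_\lambda\,\Phi^u f_\lambda^{-1}=\Phi^{\chi(\lambda)u}$;
\item $f_\lambda\circ\Psi_p=\Psi_{\lambda p}$;
\item $\Phi^u\Psi_p(x,y)=\Psi_p\big(x+N_j^{-1}E\chi(p)^{-1}u,\ y\big)$ whenever $y\in P_j$.
\end{enumerate}
\end{prop}

We call the balls $P_j$ \emph{plateaus}. The map $\lambda\mapsto f_\lambda$ need not be a homomorphism.

\begin{proof}
Take the array of Lemma~\ref{l=abelian} in case (A), and that of Lemma~\ref{l=free} in case (B).

\medskip
\noindent{\it The plateaus.}
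Choose disjoint open balls $P'_1,P'_2,\ldots$ in a compact subset of $D$. Choose $\varphi_j\in C^\infty_c(P_j')$ equal to $1$ on a smaller ball $P_j$. Let $N_j$ be a multiple of $j!$ with $N_j\geq2^j\|\varphi_j\|_j$. Then
$$\beta=\sum_{j\geq1}N_j^{-1}\varphi_j$$
belongs to $C^\infty_c(D)$, and $\beta=N_j^{-1}$ on $P_j$.

\medskip
\noindent{\it The action.}
Choose $K_0\geq1$ with $\|\chi(s)^{\pm1}\|\leq K_0$ for all $s\in S$. Then $\|\chi(p)^{-1}\|\leq K_0^{|p|}$. For $\mu>0$, consider the function $V\colon\R^e\to\mathrm{Hom}(\R^k,\R^{2k})$ given by
\begin{equation}\label{e=V}
V(y)=\sum_{p\in H}\mu^{|p|}\,\beta_p(y)\,E\chi(p)^{-1}.
\end{equation}
At each point at most one term is nonzero, and $V$ has compact support.

In case (A), suppose that $\mu K_0<1$. For each finite $l$, the $C^l$ norm of the $p$th term is at most a constant times $(\mu K_0)^{|p|}(1+|p|)^{2l}$. This is summable over $\Z^e$, so $V$ is $C^\infty$.

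In case (B), the $C^r$ norm of the $p$th term is at most a constant times $(\mu K_0K)^{|p|}$, with $K$ as in Lemma~\ref{l=free}. There are at most $(2|S|)^l$ elements of length $l$. Hence $V$ is $C^r$ if $2|S|\mu K_0K<1$.

Fix $A\in\Lambda$ and $\mu$ satisfying \eqref{e=stable} and the relevant inequality. Define
$$\Phi^u(x,y)=(x+V(y)u,\ y)$$
on $T\times\R^e$, and extend by the identity. This is a compactly supported $C^r$ action of $\R^k$ on $\R^d$. It is trivial outside $U=\bigcup_p T\times D_p$. Put
$$\Psi_p(x,y)=(A^{|p|}x,\ \iota_p(y)).$$
Since $A^{|p|}E=\mu^{|p|}E$, we have for all $(x,y)\in T\times D$:
\begin{equation}\label{e=chart}
\begin{split}
\Phi^u\Psi_p(x,y)&=\big(A^{|p|}x+\mu^{|p|}\beta(y)E\chi(p)^{-1}u,\ \iota_p(y)\big)\\
&=\Psi_p\big(x+\beta(y)E\chi(p)^{-1}u,\ y\big).
\end{split}
\end{equation}
This proves (3).

\medskip
\noindent{\it The conjugacies.}
Let $s\in S$. By property (2) of an array and Lemma~\ref{l=twist}, there is a $\Theta_s\in\Diff^\infty_c(\R^d)$ such that, for every $p$,
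$$\Theta_s(x,y)=(A^{|sp|-|p|}x,\ y)\qquad\text{when } y\in D_p.$$
Set $f_s=(\id\times h_s)\circ\Theta_s$. Then $f_s\Psi_p=\Psi_{sp}$ for all $p$, and therefore also $f_s^{-1}\Psi_p=\Psi_{s^{-1}p}$. For general $\lambda$, choose a word in $S^{\pm1}$ representing $\lambda$, and let $f_\lambda$ be the corresponding product. This proves (2).

By (2) and \eqref{e=chart}, both $f_\lambda\Phi^u$ and $\Phi^{\chi(\lambda)u}f_\lambda$ send $\Psi_p(x,y)$ to
$$\Psi_{\lambda p}\big(x+\beta(y)E\chi(p)^{-1}u,\ y\big).$$
So they agree on $U$. Since $f_\lambda(U)=U$, both are equal to $f_\lambda$ on the complement of $U$. This proves (1).
\end{proof}

\begin{remark}
The tori cannot be replaced by closed orbits. Suppose that a compactly supported smooth flow on $\R^d$ satisfies $f\Phi^uf^{-1}=\Phi^{Lu}$, with $|L|\neq1$. A nonconstant periodic orbit would have images of arbitrarily small period under the powers of $f$. But the periods of a Lipschitz vector field are bounded below \cite{Yo}.
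\end{remark}

\section{Bending along the plateaus: proof of Theorem~\ref{t=hnn}}\label{s=bend}

Proposition~\ref{p=flow} gives an action of $G$ in which $t_iut_i^{-1}=L_iu$ for every $u$, and not only for $u\in C_i$. We remove the extra relations by composing the image of $t_i$ with a diffeomorphism that centralizes the image of $C_i$. This is the bending deformation of an HNN extension, as in \cite{JM}. Each element of $G$ is assigned a plateau of its own, and a very small deformation over that plateau makes the element act nontrivially. The details follow.

Put $e=d-2k$. For part (1) of the theorem we have $e\geq\max\{2k,\ell\}$, so there is a homomorphism $\chi\colon\Z^e\to\GL(k,\Q)$ whose image contains every $L_i$. Then (A) holds. For part (2), let $H$ be free of rank $q$, and let $\chi$ send its basis to $L_1,\ldots,L_q$. Then (B) holds.

In both cases, apply Proposition~\ref{p=flow}. Choose $\lambda_i\in H$ with $\chi(\lambda_i)=L_i$, and write $f_i=f_{\lambda_i}$. The assignments $u\mapsto\Phi^u$ and $t_i\mapsto f_i$ define an action of $G$.

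Let $\Omega=H\times T$. The maps $\Psi_p$ identify $\Omega\times P_j$ with the open set
$$U_j=\bigcup_{p\in H}\Psi_p(T\times P_j).$$
The sets $U_j$ are pairwise disjoint and invariant. On $U_j$, an element $g\in G$ acts by $(\omega,y)\mapsto(g\cdot\omega,\,y)$, where
$$u\cdot(p,x)=(p,\ x+N_j^{-1}E\chi(p)^{-1}u),\qquad t_i\cdot(p,x)=(\lambda_ip,\ x).$$
This action on $\Omega$ depends on $j$. In it, $t_i^{-1}ut_i$ acts as $L_i^{-1}u$ for every $u\in\Q^k$.

The group $\chi(p)^{-1}C_i+N_j\Z^k$ is a finitely generated subgroup of $\Q^k$ of full rank, so it is a lattice in $\R^k$. Define a disjoint union of tori
$$\Omega_i=\bigsqcup_{p\in H}\ \{p\}\times\R^k\big/\big(\chi(p)^{-1}C_i+N_j\Z^k\big)$$
and a smooth proper map
$$\pi_i\colon\Omega\to\Omega_i,\qquad \pi_i(p,x',x'')=(p,\,N_jx').$$
These also depend on $j$. The first component of $Ev$ is $v$. Hence, for $\omega=(p,x)$ and $u\in\Q^k$,
\begin{equation}\label{e=sep}
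\pi_i(u\cdot\omega)=\pi_i(\omega)\iff\chi(p)^{-1}u\in\chi(p)^{-1}C_i+N_j\Z^k.
\end{equation}
In particular, $\pi_i$ is invariant under $C_i$. For large $j$ it also detects any given element outside $C_i$.

\begin{lemma}\label{l=sep}
Let $p\in H$ and $u\in\Q^k\setminus C_i$. For all sufficiently large $j$, we have $\pi_i(u\cdot\omega)\neq\pi_i(\omega)$ for every $\omega\in\{p\}\times T$.
\end{lemma}

\begin{proof}
Put $v=\chi(p)^{-1}u$ and $C=\chi(p)^{-1}C_i$. Let $B$ be the group generated by $v$, $C$ and $\Z^k$. The image of $v$ in the finitely generated abelian group $B/C$ is nonzero, so $v\notin C+NB$ for some $N\geq1$. If $j\geq N$, then $N$ divides $N_j$, and $v\notin C+N_j\Z^k$. Now apply \eqref{e=sep}.
\end{proof}

Let $g\in G\setminus\Q^k$, and fix a reduced word \eqref{e=word} for $g$. Then $J\geq1$. For $1\leq\nu\leq J$, let $g_\nu$ be the part of the word to the right of the letter $t_{i_\nu}^{\eps_\nu}$. Let $\omega_0=(1,0)\in\Omega$, and put
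$$\omega_\nu=\begin{cases} g_\nu\cdot\omega_0&\text{if }\eps_\nu=1,\\ t_{i_\nu}^{-1}g_\nu\cdot\omega_0&\text{if }\eps_\nu=-1,\end{cases}
\qquad\qquad\sigma_\nu=\big(i_\nu,\ \pi_{i_\nu}(\omega_\nu)\big).$$
Let $\Sigma=\{\sigma_1,\ldots,\sigma_J\}$. Some of the $\sigma_\nu$ may coincide.

\begin{lemma}\label{l=reduced}
For all sufficiently large $j$, the word $W=\sigma_J^{\eps_J}\cdots\sigma_1^{\eps_1}$ is freely reduced in the alphabet $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $i_{\nu+1}=i_\nu=i$ and $\eps_{\nu+1}=-\eps_\nu$. We must show that $\pi_i(\omega_{\nu+1})\neq\pi_i(\omega_\nu)$. Note that $g_{\nu+1}=u_\nu t_i^{\eps_\nu}g_\nu$.

If $\eps_\nu=-1$, then $\omega_{\nu+1}=u_\nu\cdot\omega_\nu$. The word \eqref{e=word} contains $t_iu_\nu t_i^{-1}$, so $u_\nu\notin C_i$.

If $\eps_\nu=1$, then $\omega_{\nu+1}=t_i^{-1}u_\nu t_i\cdot\omega_\nu=(L_i^{-1}u_\nu)\cdot\omega_\nu$. The word contains $t_i^{-1}u_\nu t_i$, so $L_i^{-1}u_\nu\notin C_i$.

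The $H$--coordinate of $\omega_\nu$ does not depend on $j$, so Lemma~\ref{l=sep} applies in both cases. There are only finitely many $\nu$ to consider.
\end{proof}

\begin{lemma}\label{l=bend}
Let $g$ be as above, let $j$ satisfy the conclusion of Lemma~\ref{l=reduced}, and let $\delta>0$. There are smooth vector fields $Z_1,\ldots,Z_q$ on $\R^d$, compactly supported in $U_j$, such that:
\begin{enumerate}
\item $\|Z_i\|_j\leq\delta$;
\item on $U_j$, the map $\exp Z_i$ commutes with $\Phi^u$ for every $u\in C_i$;
\item substituting $\Phi^u$ for $u$ and $f_i\circ\exp Z_i$ for $t_i$ in the word \eqref{e=word} gives a map that is not the identity on $U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $e\times e$ matrices $X_\sigma$, for $\sigma\in\Sigma$, whose exponentials freely generate a free group. For instance, take the nilpotent logarithms of distinct conjugates of $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ by powers of $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, acting on the first two coordinates. The matrix
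$$W(\tau)=\exp(\eps_J\tau X_{\sigma_J})\cdots\exp(\eps_1\tau X_{\sigma_1})$$
is an analytic function of $\tau\in\R$, and $W(1)\neq I$ by Lemma~\ref{l=reduced}. Hence $W(\tau)\neq I$ for all sufficiently small $\tau>0$.

Let $y_0$ be the center of $P_j$. For $\sigma\in\Sigma$, let $Y_\sigma$ be a smooth vector field with compact support in $P_j$ that equals $X_\sigma(y-y_0)$ near $y_0$.

Let $\Sigma_i$ be the set of elements of $\Sigma$ with first entry $i$. We regard it as a finite subset of $\Omega_i$. For $\sigma\in\Sigma_i$, choose $\eta_\sigma\in C^\infty_c(\Omega_i)$ equal to $1$ at $\sigma$ and to $0$ at the other points of $\Sigma_i$. On $U_j=\Omega\times P_j$, define
$$Z_i(\omega,y)=\big(0,\ \tau Y_{i,\omega}(y)\big),\qquad Y_{i,\omega}=\sum_{\sigma\in\Sigma_i}\eta_\sigma(\pi_i(\omega))\,Y_\sigma.$$
This field is smooth and has compact support in $U_j$. Fix $\tau>0$ so small that (1) holds and $W(\tau)\neq I$. We have
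$$(\exp Z_i)(\omega,y)=\big(\omega,\ \exp(\tau Y_{i,\omega})(y)\big).$$
Since $\pi_i$ is $C_i$--invariant, this gives (2).

The map $F_i=f_i\circ\exp Z_i$ and its inverse are given on $U_j$ by
\begin{align*}
F_i(\omega,y)&=\big(t_i\cdot\omega,\ \exp(\tau Y_{i,\omega})(y)\big),\\
F_i^{-1}(\omega,y)&=\big(t_i^{-1}\cdot\omega,\ \exp(-\tau Y_{i,\,t_i^{-1}\cdot\omega})(y)\big).
\end{align*}
Follow the point $(\omega_0,y)$ through the word \eqref{e=word}, from right to left. The letters $u_\nu$ leave the second coordinate unchanged. By the definition of $\omega_\nu$, the letter $t_{i_\nu}^{\eps_\nu}$ applies to it the map
$$\exp(\eps_\nu\tau Y_{i_\nu,\omega_\nu})=\exp(\eps_\nu\tau Y_{\sigma_\nu}).$$
So the second coordinate of the final point is
$$\exp(\eps_J\tau Y_{\sigma_J})\circ\cdots\circ\exp(\eps_1\tau Y_{\sigma_1})\,(y).$$
The derivative of this map at $y_0$ is $W(\tau)\neq I$, which proves (3).
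\end{proof}

\begin{proof}[Proof of Theorem~\ref{t=hnn}]
The group $G$ is countable. We can therefore assign distinct integers $j(g)$ to the elements $g\in G\setminus\Q^k$, each large enough for Lemma~\ref{l=reduced}. Let $Z_{1,g},\ldots,Z_{q,g}$ be given by Lemma~\ref{l=bend}, with $j=j(g)$ and $\delta=2^{-j(g)}$.

For each $i$, the series $\sum_gZ_{i,g}$ converges in every $C^l$ norm, and its terms are supported in a fixed bounded set. Let $c_i\in\Diff^\infty_c(\R^d)$ be the time-one map of its sum. The sets $U_{j(g)}$ are disjoint, so $c_i=\exp Z_{i,g}$ on $U_{j(g)}$, and $c_i$ is the identity outside the union of these sets. Each $U_{j(g)}$ is $\Phi$--invariant. By Lemma~\ref{l=bend}(2), the map $c_i$ therefore commutes with $\Phi^u$ on all of $\R^d$, for every $u\in C_i$.

Define
$$\rho(u)=\Phi^u\quad(u\in\Q^k),\qquad\qquad\rho(t_i)=f_i\circ c_i.$$
For $u\in C_i$ we have
$$\rho(t_i)\,\Phi^u\rho(t_i)^{-1}=f_i\,\Phi^uf_i^{-1}=\Phi^{L_iu}.$$
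Thus $\rho$ is a homomorphism from $G$ to $\Diff^r_c(\R^d)$.

If $g\notin\Q^k$, then $\rho(g)$ is nontrivial on $U_{j(g)}$, by Lemma~\ref{l=bend}(3). If $u\in\Q^k$ is nonzero, then $\rho(u)$ acts on $\Psi_1(T\times P_j)$ as the translation of $T$ by $N_j^{-1}Eu$. This translation is nontrivial for large $j$. Hence $\rho$ is faithful.
\end{proof}

\section{Proof of Theorems~\ref{t=main} and \ref{t=graphs}}

Let $\Gamma$ be as in Theorem~\ref{t=graphs}. Orient the edges of the graph and number them $1,\ldots,q$. Choose an embedding of each vertex group in $\Q^k$. The two ends of the $i$th edge then give two embeddings $\alpha_i,\alpha'_i$ of its edge group in $\Q^k$.

Let $C_i$ be the image of $\alpha_i$. The isomorphism $\alpha_i'\alpha_i^{-1}$ extends to an isomorphism between the rational spans of the two images, and then to some $L_i\in\GL(k,\Q)$. Let $G$ be the rational HNN extension with these data.

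\begin{lemma}\label{l=embed}
For any such choices, $\Gamma$ embeds in $G$.
\end{lemma}

\begin{proof}
Fix a base vertex. An element of $\Gamma$ is represented by a closed edge path at that vertex, labelled at each vertex along the way by an element of the vertex group \cite[Chapter I, Section 5]{Se}. Replace each label by its image in $\Q^k$. Replace each passage along the $i$th edge by $t_i$ or $t_i^{-1}$, according to its direction. The edge relations become the relations $t_i\,\alpha_i(c)\,t_i^{-1}=\alpha'_i(c)$, which hold in $G$. So we obtain a homomorphism $\Gamma\to G$.

Represent a nontrivial element by a labelled path of least length. If the length is zero, its image is a nonzero element of $\Q^k$. Otherwise, the path never backtracks along an edge with a label from that edge group in between. The vertex groups are embedded in $\Q^k$, so this says exactly that the image word is reduced. By Britton's lemma, it is nontrivial.
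\end{proof}

\begin{proof}[Proof of Theorem~\ref{t=graphs}]
Part (2) follows from Lemma~\ref{l=embed} and Theorem~\ref{t=hnn}(2).

For part (1), choose a maximal tree in the graph and work outward from the base vertex. On reaching a new vertex through the $i$th edge, compose the embedding of its group with an element of $\GL(k,\Q)$ so that $\alpha_i=\alpha_i'$. We can then take $L_i=I$ for every edge of the tree, and $\ell$ edges remain. If $\ell\leq1$, the matrices lie in a cyclic group, and Theorem~\ref{t=hnn}(1) applies.

Suppose instead that the edge groups are cyclic. Identify the vector space $\Q^k$ with a number field of degree $k$. If the group of a remaining edge is trivial, take $L_i=I$. If it is infinite cyclic with generator $c$, let $L_i$ be multiplication by the field element $\alpha_i'(c)/\alpha_i(c)$. These $\ell$ matrices commute, and Theorem~\ref{t=hnn}(1) applies again.
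\end{proof}

\begin{proof}[Proof of Theorem~\ref{t=main}]
Take $k=q=1$, $C_1=m\Z$ and $L_1=n/m$. By Lemma~\ref{l=embed}, the assignments $a\mapsto t_1$ and $b\mapsto1\in\Q$ embed $\BS(m,n)$ in $G$. Theorem~\ref{t=hnn}(1), with $\ell=1$, embeds $G$ in $\Diff^\infty_c(\R^d)$ for every $d\geq4$. The element $b$ acts as $\Phi^1$.
\end{proof}

\section{Proof of Theorem~\ref{t=analytic}}

The bending in Section~\ref{s=bend} used smooth vector fields that are periodic under $\rho(b)$. We show that in the analytic category the periods of such fields are bounded. Call a function or vector field \emph{$g$--periodic} if it is invariant under some positive power of the diffeomorphism $g$.

Let $M$ be closed, connected and real-analytic. By Morrey's theorem \cite{Mor}, we may regard $M$ as an analytic submanifold of some $\R^K$. The analytic functions on $M$ form an integral domain, and we write $\mathcal M$ for its field of fractions.

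We use the following consequence of Gabrielov's theorem \cite{Ga,vdD}. \emph{If $S\subset\R^K\times\R^s$ is globally subanalytic, then the number of connected components of the slice $\{z\mid(z,c)\in S\}$ is bounded independently of $c\in\R^s$.} This applies to every subset of $M\times\R^s$ defined by finitely many equations and inequalities that are polynomial in $c$, with coefficients analytic on $M$.

\begin{lemma}\label{l=functions}
Let $g\in\Diff^\omega(M)$. Some positive power of $g$ fixes all $g$--periodic elements of $\mathcal M$.
\end{lemma}

\begin{proof}
Choose $g$--periodic $\psi_1,\ldots,\psi_s\in\mathcal M$ with $d\psi_1\wedge\cdots\wedge d\psi_s\neq0$, and with $s\geq0$ maximal. After replacing $g$ by a power, we may assume that $g$ fixes each $\psi_i$.

Let $O\subset M$ be the dense open set on which a common denominator of the $\psi_i$ is nonzero and $\psi=(\psi_1,\ldots,\psi_s)$ is a submersion. The fibers of $\psi|_O$ are analytic submanifolds. By the result quoted above, there is an integer $B$ such that each fiber has at most $B$ components.

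Let $\kappa=P/Q\in\mathcal M$ be $g$--periodic, with $P$ and $Q$ analytic. By the maximality of $s$, we have $d\kappa\wedge d\psi_1\wedge\cdots\wedge d\psi_s=0$. Hence, if $F$ is a component of a fiber, $\kappa$ is locally constant on $F\cap\{Q\neq0\}$. If it takes the value $c$ there, then $P-cQ$ vanishes on a nonempty open subset of the connected analytic manifold $F$, and so on all of $F$. It follows that, away from $\{Q=0\}$, the function $\kappa$ takes at most $B$ values on each fiber.

Let $p$ be the least period of $\kappa$. The functions $\kappa\circ g^i$, for $0\leq i<p$, are distinct elements of $\mathcal M$. So for $z$ outside a nowhere dense set, the points $z,g(z),\ldots,g^{p-1}(z)$ lie in $O\cap\{Q\neq0\}$, and $\kappa$ takes $p$ distinct values on them. These points lie in a single fiber, because $\psi\circ g=\psi$. Therefore $p\leq B$, and $g^{B!}$ fixes $\kappa$.
\end{proof}

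\begin{cor}\label{c=fields}
Let $g\in\Diff^\omega(M)$. Some positive power of $g$ preserves all $g$--periodic analytic vector fields.
\end{cor}

\begin{proof}
Analytic vector fields on $M\subset\R^K$ are elements of the vector space $\mathcal M^K$. So we can choose $g$--periodic fields $Y_1,\ldots,Y_h$ that form a basis for the $\mathcal M$--span of all $g$--periodic fields. By Lemma~\ref{l=functions}, there is an $N\geq1$ such that $g^N$ fixes each $Y_i$ and each $g$--periodic element of $\mathcal M$.

Let $Y$ be $g$--periodic, and write $Y=\sum\kappa_iY_i$ with $\kappa_i\in\mathcal M$. The coefficients are unique, so they are fixed by any power of $g$ that fixes $Y$ and all of the $Y_i$. They are thus $g$--periodic, and $g^N$ preserves $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t=analytic}]
Put $g=\rho(b)$, and write $g^l=\exp X$, with $X$ analytic. Let $g^N$ be a power given by Corollary~\ref{c=fields}. We may assume that $l$ divides $N$.

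Both generators of $\BS(m,n)$ commensurate $\langle b\rangle$, so every element $\gamma$ does. In particular, $\langle\gamma b^l\gamma^{-1}\rangle$ contains a positive power of $b$. The vector field $\rho(\gamma)_*X$ is invariant under its own time-one map $\rho(\gamma b^l\gamma^{-1})$, and is therefore $g$--periodic. It follows that $g^N$ preserves this field, and hence commutes with $\rho(\gamma b^l\gamma^{-1})$ and with $\rho(\gamma b^N\gamma^{-1})$. As $\gamma$ is arbitrary, any two conjugates of $b^N$ have commuting images. This proves the first assertion.

Now suppose that $\BS(m,n)$ is not residually finite. Replacing $a$ by $a^{-1}$ interchanges $m$ and $n$, so by Meskin's theorem we may assume that $|m|>|n|\geq2$. If $m$ divides a nonzero integer $s$, then $b^s$ is conjugate to $b^{sn/m}$, and $0<|sn/m|<|s|$. Repeating this step, we find that $b^N$ is conjugate to some $b^s$ with $m\nmid s$.

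The elements $v=ab^sa^{-1}$ and $bvb^{-1}$ are then conjugates of $b^N$. Their commutator is
$$(ab^sa^{-1})\,b\,(ab^sa^{-1})\,b^{-1}\,(ab^{-s}a^{-1})\,b\,(ab^{-s}a^{-1})\,b^{-1}.$$
This word is reduced, because $m\nmid s$ and $|n|\geq2$. By Britton's lemma, it is a nontrivial element of the kernel of $\rho$.
\end{proof}

\end{document}
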